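\documentclass[journal,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,bm,cite}
\newtheorem{thm}{Theorem}
\newtheorem{defin}[thm]{Definition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{crly}[thm]{Corollary}
\newtheorem{eg}{Example}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\A}{\mathcal{A}}
\DeclareMathOperator{\diag}{diag}

\begin{document}
\title{How to Construct Quaternary Complete Complementary Codes of Every Large Even Flock Size?}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A complete complementary code (CCC) of flock size $N$ serves $N$ users on $N$ subcarriers without interference. Over a fixed alphabet, the known constructions require a Hadamard matrix of order $N$, so the available flock sizes depend on the Hadamard conjecture and its complex version. This paper removes that dependence. For all sufficiently large $N$, we prove that a quaternary CCC of flock size $N$ exists if and only if $N$ is even, and that a binary CCC exists whenever $4\mid N$. The lengths are polynomial in $N$. We also obtain binary CCCs for more than $65\%$ of the flock sizes $N\equiv 2 \pmod 4$, although real Hadamard matrices of these orders do not exist for $N>2$.
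\end{abstract}

\section{Introduction}
Golay \cite{Golay} studied pairs of sequences whose aperiodic autocorrelations cancel at every nonzero shift. Tseng and Liu \cite{TL} passed from pairs to sets, and then to mutually orthogonal complementary sets (MOCSs). The set size $M$ of an MOCS cannot exceed its flock size $N$, and the extremal case $M=N$ is a complete complementary code (CCC) \cite{SH}. In multicarrier CDMA, $N$ is the number of subcarriers and $M$ is the number of interference-free users \cite{TB}. It is therefore a basic problem to decide for which $N$ the bound can be met over a given alphabet.

One line of constructions uses generalized Boolean functions \cite{DJ,RC}. Wu, Chen, and Liu \cite{WCL} obtained non-power-of-two lengths with $M/N=1/2$ and asked how large this ratio can be. Kumar, Majhi, and Paul \cite{KMP} reached $M/N=1$ for further lengths. In all these works the flock size is a power of two. Functions on larger domains \cite{SLML,PK} allow other flock sizes, but their alphabet size is divisible by every prime factor of $N$. A second line uses unitary and paraunitary (PU) matrices \cite{HSH,Das,WMGX}, and its $q$-ary codes start from a Hadamard matrix of order $N$ over the $q$th roots of unity.

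Such a matrix is the same as a CCC of length one. The Hadamard conjecture predicts a binary one for every $N$ divisible by $4$, and Turyn's conjecture \cite{T70} predicts a quaternary one for every even $N$. Both are open; see \cite{survey} for recent progress. The asymptotic existence theorems of Seberry and her successors \cite{Seberry,Craigen} need $N$ to be divisible by a power of two that grows with its odd part. For an arbitrary multiple of $4$, the closest result known to us is Young's construction of partial Hadamard matrices \cite{Young}. It gives binary MOCSs with $M=N-O(N^{3/4})$.

In this paper, we prove that \emph{for large $N$, both conjectures become true when constant entries are replaced by sequences}. Quaternary CCCs exist for all large even $N$, which is best possible, and binary CCCs exist for all large multiples of $4$. We also show that divisibility by $4$ is not necessary for binary CCCs. These are existence theorems. Our threshold for $N$ is very large and has not been computed, and we do not obtain Hadamard matrices of order $N$.

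The proof turns the problem into a tiling problem. We take a direct sum of many small PU matrices, delay its rows so that their supports fit together exactly, and then mix rows and columns by known CCCs. Several ingredients come from earlier work. Mixing matrices with disjoint supports, and bordering a matrix by identity blocks, are used by Miyamoto \cite{Miyamoto}. Golay sequences on symmetric supports are used by Craigen \cite{Craigen}. Short sums of Golay lengths appear in \cite{Young}, where earlier work of J.~Mark is cited. Passing from a signed solution to a nonnegative one is a standard idea in design theory \cite{Wilson}.

Section \ref{sec:pre} fixes notation. Section \ref{sec:main} states the constructions and derives the main results, and Section \ref{sec:con} lists open cases. The longer proofs are in the appendices.

\section{Preliminaries and Definitions}\label{sec:pre}
We write $\ii=\sqrt{-1}$ and $[a,b)=\{t\in\Z:a\le t<b\}$. Logarithms are to base $2$. A quantity is $x^{o(1)}$ if it is at most $c_\eta x^{\eta}$ for every $\eta>0$.

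\subsection{Correlation Functions}
A complex sequence $(c_0,\ldots,c_{L-1})$ is identified with $c(z)=\sum_t c_tz^t$, and we put $c^*(z)=\sum_t\bar c_tz^{-t}$. The \emph{aperiodic cross-correlation} $\rho(c,c';u)$ is the coefficient of $z^u$ in $c\,c'^*$. Two polynomials $a,b$ form a \emph{complementary pair} if $aa^*+bb^*$ is constant. Complementary pairs of $\pm1$ sequences exist for all lengths $2^x10^y$ with $x,y\ge0$ \cite{T74}. We call these numbers \emph{Golay lengths}.

\subsection{Mutually Orthogonal Complementary Sets and Paraunitary Matrices}
\begin{defin}
A $q$-ary $(M,N,L)$-MOCS is an $M\times N$ array $(c_{p,n})$ of length-$L$ sequences of $q$th roots of unity such that $\sum_n\rho(c_{p,n},c_{p',n};u)=0$ unless $p=p'$ and $u=0$. If $M=N$, it is a CCC of \emph{size} $N$. It is \emph{binary} if $q=2$ and \emph{quaternary} if $q=4$.
\end{defin}

For a matrix $U$ of Laurent polynomials, $U^*$ is the transpose with $*$ applied to each entry. A square matrix is \emph{PU of weight $w$} if $UU^*=wI$ for a constant $w>0$. Then also $U^*U=wI$. Thus a CCC is an $N\times N$ PU matrix whose entries are $q$-ary sequences of a common length $L$, and its weight is $NL$.

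\subsection{Shapes and Switches}
Let $g\in\{1,2\}$, where $g=1$ leads to binary codes and $g=2$ to quaternary codes. Put $\A=\Z\times\Z_g$ and identify $\Z$ with $\Z\times\{0\}$. The first coordinate of a point is its \emph{time}.

\begin{defin}
A row or column vector $v$ has \emph{shape} $F\subset\A$ if
\[
v=\sum_{(t,\sigma)\in F}\pm\,\ii^{\sigma}z^t\,\bm e_{j(t,\sigma)}
\]
for some signs and some standard unit vectors $\bm e_{j(t,\sigma)}$. A \emph{$g$-switch} of size $n$ and length $w$ is an $n\times n$ PU matrix all of whose rows have shape $[0,w)\times\Z_g$. A $1$-switch is also called a \emph{real switch}.
\end{defin}

At each time, a row of a real switch selects exactly one column. A $g$-switch of length $w$ has weight $gw$. If $v$ has shape $F$, then $\ii^\sigma z^tv$ has shape $F+(t,\sigma)$, and $v^*$ has shape $-F$. In particular, the shapes of the rows of a PU matrix can be translated independently without destroying the PU property.

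For a finite set $S$ of nonnegative integers, let $P_S=\{\sum_{j\in S'}2^j:S'\subseteq S\}$. A \emph{cube} is a translate in $\A$ of some $P_S$. An interval of length $n$ is a disjoint union of $O(\log 2n)$ cubes.

\begin{lemma}\label{lem:ops}
The following operations are available.
\begin{enumerate}
\item[(a)] A direct sum of $g$-switches of equal length is a $g$-switch. A real switch multiplied by $1+\ii$ is a $2$-switch.
\item[(b)] Let $U$ be a real switch of length $w$, and let $V$ be a $g$-switch or a CCC of the same size. Then $U(z)V(z^w)$ is of the same kind as $V$, with length multiplied by $w$.
\item[(c)] A binary CCC of weight $\lambda$ gives a real switch of the same size and of length $\lambda$. Hence real switches of any length $2^e$ exist in all even sizes.
\item[(d)] Binary CCCs of sizes $2u,2v$ and weights $\lambda,\lambda'$ give a binary CCC of size $2uv$ and weight $\lambda\lambda'$.
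\end{enumerate}
\end{lemma}
\begin{IEEEproof}
Part (a) is clear. In (b), each row of the product interleaves $w$ signed rows of $V$. For (c), multiply column $j$ by $z^{jL}$, where $L$ is the length and $j=0,1,\ldots$. The second claim follows from the Hadamard matrix of order $2$, together with (a) and (b).

For (d), let the codes $C,C'$ have lengths $L,L'$, and index coordinates by $(e,x,y)\in\{0,1\}\times[0,u)\times[0,v)$. Let $C$ act on $(e,x)$ and $C'$ on $(e,y)$. The entries of the PU matrix $C(z)\diag(z^{eL})C'(z^{2L})$ are
\[
\sum_{f=0}^1 C_{(e,x),(f,x')}(z)\,z^{fL}\,C'_{(f,y),(e',y')}(z^{2L}),
\]
which are $\pm1$ sequences of length $2LL'$.
\end{IEEEproof}

\section{Constructions of CCCs with Flexible Flock Sizes}\label{sec:main}
We begin with a small code that serves as a seed. We are not aware of an earlier binary CCC of size $N\equiv2\pmod4$ with $N>2$.

\begin{eg}\label{eg:18}
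Take the Golay pair $a=({+}{+}{+}{-}{+}{+}{-}{+})$, $b=({+}{+}{+}{-}{-}{-}{+}{-})$, and let
\[
G=\begin{pmatrix}a&b\\-z^7b^*&z^7a^*\end{pmatrix}=G_0+G_1+G_2+G_3,
\]
where $G_t$ collects the terms of degrees $t$ and $7-t$. Then $G$ is PU of weight $16$. Since $a_ta_{7-t}+b_tb_{7-t}=0$, each $G_t$ is PU of weight $4$.

Let $K_0,\ldots,K_3$ be the $9\times9$ zero-one matrices recording whether $x-y$ lies on each of the four lines through the origin of $\Z_3^2$ (compare \cite{T84}). Let $J$ be the all-one matrix. Then $\Pi=J/9$ and $\Pi_t=K_t/3-\Pi$ are mutually orthogonal projections with sum $I$. The entries of
\[
C=\sum_{t=0}^3(J-2K_t)\otimes G_t=3\,\Pi\otimes G-6\sum_{t=0}^3\Pi_t\otimes G_t
\]
are $\pm1$ sequences of length $8$, and $CC^*=144I$. So $C$ is a binary $(18,18,8)$-CCC. By Lemma \ref{lem:ops}(d), there is a binary CCC of size $2\cdot9^y$ and weight $144^y$ for every $y\ge1$.
\end{eg}

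The general construction has three stages. The first converts a PU matrix with irregular rows into a switch. It preserves the size modulo $4$, and the original weight divides the new length.

\begin{thm}\label{thm:absorb}
There is an absolute constant $c$ with the following property. Let $K\ge2$ and $w\ge4$ be integers with $g\mid w$. Let $G$ be a PU matrix of even size $n$ and weight $w$ whose rows have shapes in $\A$. Assume:
\begin{enumerate}
\item[(C1)] Each shape has a translate inside a box $[0,R)\times\Z_g$ with $R\le Kw$, whose complement in that box is a disjoint union of at most $K$ cubes.
\item[(C2)] The sum of all points of all $n$ shapes lies in $w\A$.
\end{enumerate}
Then there is a $g$-switch of length $2hw$ and size $n'\equiv n\pmod4$, where $h$ is an integer,
\[
h\le(K\log w)^c,\qquad n'\le n\,w^{o(1)}(K\log w)^c .
\]
\end{thm}
\begin{IEEEproof}
See Appendix \ref{apxA}.
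\end{IEEEproof}

The second stage provides switches whose length is divisible by $N$ and whose size is much smaller than $N$. Here sequences have an advantage over constants: the weight of a weighing matrix is at most its order, whereas PU matrices can be multiplied without increasing their size.

\begin{thm}\label{thm:switch}
For every sufficiently large even $N$, there is a multiple $\ell\le N^{82}$ of $N$ such that $2$-switches of length $\ell$ exist in all even sizes $n\ge N^{9/10}$.
\end{thm}
\begin{IEEEproof}
See Appendix \ref{apxB}.
\end{IEEEproof}

The third stage assembles switches into a code.

\begin{thm}\label{thm:assemble}
Fix $\varepsilon,\kappa>0$, and let $N$ be even and sufficiently large. Suppose that $\ell\le N^{\kappa}$ is a multiple of $N$ and that $g$-switches of length $\ell$ exist in all even sizes $n\ge N^{1-\varepsilon}$. Then there is a $2^g$-ary $(N,N,L)$-CCC with $L\le N^{\kappa+16}$.
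\end{thm}
\begin{IEEEproof}
See Appendix \ref{apxC}.
\end{IEEEproof}

Together these give the main result.

\begin{thm}\label{thm:main}
There is an absolute constant $N_0$ such that, for every $N\ge N_0$ and every power of two $q\ge4$, a $q$-ary CCC of flock size $N$ exists if and only if $N$ is even. For even $N\ge N_0$, the code can be taken quaternary and of length at most $N^{100}$.
\end{thm}
\begin{IEEEproof}
Existence follows from Theorems \ref{thm:switch} and \ref{thm:assemble}. Conversely, a CCC with $N\ge2$ gives a vanishing sum of $N$ $q$th roots of unity: use the autocorrelation sum at shift $L-1$ if $L\ge2$, and the inner product of two rows if $L=1$. Since $q$ is a power of two, each root $\zeta$ occurs in this sum as often as $-\zeta$. Hence $N$ is even.
\end{IEEEproof}

\begin{crly}\label{cor:four}
For every $N\ge2N_0$ divisible by $4$, there is a binary $(N,N,L)$-CCC with $L\le N^{100}$.
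\end{crly}
\begin{IEEEproof}
Multiply a quaternary CCC of size $N/2$ by $1+\ii$, so that each coefficient is $x+\ii y$ with $x,y=\pm1$. As in \cite{T70}, replace it by $\left(\begin{smallmatrix}x&-y\\y&x\end{smallmatrix}\right)$. This substitution respects sums, products, and $*$.
\end{IEEEproof}

For an odd prime $p$, let $r(p)=p$ if $p\equiv1\pmod4$, and $r(p)=p^2$ otherwise.

\begin{crly}\label{cor:two}
Fix $\varepsilon>0$. A binary $(N,N,L)$-CCC with $L\le N^{O(1)}$ exists for every sufficiently large even $N$ whose odd prime factors all satisfy $r(p)\le N^{1-\varepsilon}$. Consequently, among the integers $N\equiv2\pmod4$, the flock sizes of binary CCCs have lower density at least $1-\frac12\ln2>0.65$.
\end{crly}
\begin{IEEEproof}
See Appendix \ref{apxD}.
\end{IEEEproof}

Table \ref{tab} compares these flock sizes with the earlier ones.

\begin{table}[ht]
\caption{Available flock sizes}\label{tab}
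\centering
\begin{tabular}{|c||c|c|c|}
\hline
Construction & Alphabet size $q$ & Flock size $N$ & $M/N$\\ \hline\hline
\cite{WCL} & even & power of two & up to $1/2$\\ \hline
\cite{RC,KMP} & $2$ & power of two & $1$\\ \hline
\cite{SLML,PK} & divisible by all primes dividing $N$ & arbitrary & $1$\\ \hline
\cite{HSH,Das,WMGX} & arbitrary & order of a $q$-ary Hadamard matrix & $1$\\ \hline
\cite{Young} & $2$ & multiple of $4$ & $1-O(N^{-1/4})$\\ \hline\hline
Theorem \ref{thm:main} & $4$ & every large even $N$ & $1$\\ \hline
Corollary \ref{cor:four} & $2$ & every large multiple of $4$ & $1$\\ \hline
Corollary \ref{cor:two} & $2$ & over $65\%$ of $N\equiv2\pmod4$ & $1$\\ \hline
\end{tabular}
\end{table}

\section{Conclusion}\label{sec:con}
We have determined, up to finitely many exceptions, the flock sizes of CCCs over every alphabet of size $2^h\ge4$. We have also shown that all large multiples of $4$ occur in the binary case.

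The binary classification remains incomplete. Our method does not cover, for example, $N=2p$ for a large prime $p$. It also remains to find practical values for the threshold and the length. Reducing the length to one would prove the Hadamard conjecture for large orders.

\appendices
\section{Proof of Theorem \ref{thm:absorb}}\label{apxA}
We first collect some lemmas that are used in all the appendices.

\begin{lemma}[cf.\ \cite{Young}]\label{lem:sum}
There is a nondecreasing integer function $\nu(w)=o(\log w)$ such that every integer from $0$ to $w$ is a sum of at most $\nu(w)$ Golay lengths.
\end{lemma}
\begin{IEEEproof}
Fix $0<\eta<1$. Since $\log10$ is irrational, every sufficiently large $k$ has a Golay length between $(1-\eta)k$ and $k$. Greedy subtraction therefore uses at most $\log w/\log(1/\eta)+O_\eta(1)$ terms.
\end{IEEEproof}

Put $d(w)=2^{4\nu(w)+4}$. This is a nondecreasing power of two, and $d(w)=w^{o(1)}$. The next lemma is the usual square complex orthogonal design \cite{TH}.

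\begin{lemma}\label{lem:design}
Let $x_1,\ldots,x_m$ be real Laurent polynomials with $\sum_kx_kx_k^*=w>0$. There is a real PU matrix of weight $w$, indexed by $\{0,1\}^m$, whose $(u,v)$ entry is $\pm x_k$ or $\pm x_k^*$ if $u$ and $v$ differ exactly in bit $k$, and is zero otherwise.
\end{lemma}
\begin{IEEEproof}
Let $X_0=(0)$ and $X_k=\left(\begin{smallmatrix}X_{k-1}&x_kI\\-x_k^*I&X_{k-1}^*\end{smallmatrix}\right)$. By induction, $X_kX_k^*=X_k^*X_k=\sum_{j\le k}x_jx_j^*\,I$.
\end{IEEEproof}

The \emph{double} of $F\subset\A$ is $\{(2t+e,\sigma):(t,\sigma)\in F,\ e\in\{0,1\}\}$. For an interval or cube $P\subset\Z$, let $\hat P$ be the translate of its double that is invariant under $t\mapsto-1-t$.

\begin{lemma}\label{lem:two}
Let each of $P,Q\subset\Z$ be a cube or a possibly empty interval, with $|P|+|Q|=w\ge1$. There is a real PU matrix of weight $2w$ consisting of four $d(w)\times d(w)$ blocks, such that the rows of the diagonal blocks have shape $\hat P$ and the rows of the other two blocks have shape $\hat Q$.
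\end{lemma}
\begin{IEEEproof}
Write $\hat P=B_P+\{-1,0\}$, where $B_P$ is the translate of $2P$ symmetric about $0$. We partition $B_P$ into at most $\nu(w)+1$ sets, each symmetric about $0$ and each the common support of a complementary pair with nonzero coefficients $\pm1$. The operation $(a,b)\mapsto(a+z^sb,\,a-z^sb)$ preserves complementarity. Iterating it from $(1,1)$ handles a cube with a single pair. For an interval, cut the positive part of $B_P$ into runs of Golay lengths. One application of the operation gives a pair on the union of a run and its negative. The point $0$, if present, carries the pair $(1,1)$.

Do the same for $Q$. Add zero polynomials, assigned to $Q$, to obtain $m=4\nu(w)+5$ polynomials in all, and apply Lemma \ref{lem:design}. Each $x_k^*$ has the same support as $x_k$. Let $\varphi(v)\in\{0,1\}$ be the parity of the bits of $v$ belonging to second members of pairs, and multiply column $v$ by $z^{-\varphi(v)}$. In every row, one member of each pair is then shifted by $-1$ and the other is not shifted. So the entries belonging to $P$ cover $\hat P$ exactly once, and likewise for $Q$.

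Finally, sort rows and columns by the parity of the bits belonging to $Q$. There is at least one such bit, so both halves have size $2^{m-1}=d(w)$. The entries belonging to $P$ preserve this parity, and those belonging to $Q$ change it.
\end{IEEEproof}

\begin{lemma}\label{lem:supply}
The following matrices exist.
\begin{enumerate}
\item[(a)] Let $P,Q$ be as in Lemma \ref{lem:two}, and let $F\subset\A$ be a disjoint union of translates of $\hat P$ and $\hat Q$. There is a PU matrix consisting of $d(w)$ rows of shape $F$ and $d(w)$ rows of shape $-F$.
\item[(b)] There is a real switch of length $2w$ and size $d(w)$.
\item[(c)] If a $g$-switch of even length $\ell$ and size $n\equiv2\pmod4$ exists, then one of length $\ell$ exists in every even size at least $n\,d(\ell)$.
\end{enumerate}
\end{lemma}
\begin{IEEEproof}
For (a), let $F$ be a translate of $\hat P\cup(\hat Q+o)$. Multiply the right half of the matrix in Lemma \ref{lem:two} by the monomial corresponding to $o$. The upper rows get shape $\hat P\cup(\hat Q+o)$. The lower rows get shape $\hat Q\cup(\hat P+o)$, a translate of its negative. For (b), take $Q=\emptyset$, take $P$ to be an interval, and use the upper left block. For (c), take direct sums of switches of sizes $n$ and $d(\ell/2)$, whose greatest common divisor is $2$.
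\end{IEEEproof}

\begin{IEEEproof}[Proof of Theorem \ref{thm:absorb}]
Call a quantity \emph{small} if it is at most $(K\log w)^{O(1)}$, with an absolute implied constant. A \emph{tile} is a $w$-element set
\[
T(P,a)=P\cup\bigl(a+[0,w-|P|)\bigr),\qquad P=P_S,\quad |P|\le w,\quad a\in\A,
\]
whose interval has no time between $0$ and $\max P$ inclusive. The plain interval $T_0=[0,w)$ equals $T([0,k),k)$ for every power of two $k\le w$. All times occurring below are at most a small multiple of $w$ in absolute value.

We compute in the free abelian group on the translation classes of $w$-element subsets of $\A$. A partition into such sets is identified with the sum of its parts. Let $\mathcal G$ be the sum of the $n$ row shapes of $G$, and put $B_h=[0,hw)\times\Z_g$.

\emph{Step 1: Completing a set to a box.}
Suppose that $X\subset B_b$, that $w$ divides $|X|$, and that $B_b\setminus X$ is a disjoint union of $K'$ cubes. Halve each cube until it has at most $w/2$ points. This leaves at most $K'+8b$ cubes. Give each cube $P$ an interval of length $w-|P|$, and place these intervals consecutively in $\Z\times\{0\}$, starting at time $bw$. Counting points shows that their total length is a multiple of $w$. For $h\ge9b+K'$, the rest of $B_h$ can therefore be filled with copies of $T_0$.

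Thus $B_h\setminus X$ is partitioned into translates of tiles. Those other than $T_0$ do not depend on $h$, have $|P|\le w/2$, and have their interval to the right of their cube. By (C1), this applies to every row shape of $G$, with $b$ and $K'$ small. We obtain partitions $\mathcal R_1,\ldots,\mathcal R_n$ of $B_h$ with
\begin{equation}\label{eq:first}
\sum_{j=1}^n\mathcal R_j=\mathcal G+\mathcal C,
\end{equation}
where $\mathcal C$ is a sum of $e=n(gh-1)$ tiles. Note that $e$ is even. We take $h\ge2$ to be a power of two and fix it in Step 4.

\emph{Step 2: Exchanges.}
An \emph{exchange} is an expression $T_1+T_2-T_3-T_4$ in tiles, where translates of $T_1,T_2$ and translates of $T_3,T_4$ partition the same set $X$, and Step 1 applies to $X$ with $b$ and $K'$ small. Completing $X$ writes the exchange as a difference of two partitions of $B_h$ into tiles. We write $x\approx y$ if $x-y$ is a sum of a small number of exchanges.

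Each set $X$ used below consists of at most four cubes or intervals whose time spans are disjoint. Step 1 applies to such a set, because the complement of a cube within its span is a disjoint union of $O(\log^2(bw))$ cubes. Indeed, it is the intersection of an initial interval with the complement of $P_S$, and each of these splits into $O(\log(bw))$ sets defined by fixing binary digits.

First, if $|P|=|Q|$ and $a+b=a'+b'$, then
\begin{equation}\label{eq:slide}
T(P,a)+T(Q,b)\approx T(P,a')+T(Q,b').
\end{equation}
To see this, let $a''$ be ten times the maximum of $w$ and the absolute values of all times involved, and put $b''=a+b-a''$. Keep $T(P,a)$ in place, and translate $T(Q,b)$ so that its interval starts at $a''$. Swapping the two intervals gives translates of $T(P,a'')$ and $T(Q,b'')$. The right side of (\ref{eq:slide}) can be exchanged for the same pair.

For a power of two $k\le w/2$ and $s\in\A$, define $\Delta(k,s)=T([0,k),a+s)-T([0,k),a)$, where $a$ is $k$ plus the absolute value of the time of $s$. By (\ref{eq:slide}),
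\begin{equation}\label{eq:add}
T(P,a+s)-T(P,a)\approx\Delta(|P|,s),\qquad \Delta(k,s)+\Delta(k,s')\approx\Delta(k,s+s').
\end{equation}

Next, let $j\notin S$ and $k=|P_S|\le w/2$, and let the time of $a$ exceed $\max P_{S\cup\{j\}}$. Place $T_0$ directly after the interval of $T(P_{S\cup\{j\}},a)$. Cut the resulting interval in half, and split the cube into $P_S$ and $P_S+2^j$. This gives
\begin{equation}\label{eq:split}
T(P_{S\cup\{j\}},a)+T_0\approx T(P_S,a)+T(P_S,a+w-k-2^j).
\end{equation}
Three consequences follow, whenever their terms are defined:
\begin{align}
T(P_{S\cup\{j\}},a)-T(P_{S\cup\{j'\}},a)&\approx\Delta(k,2^{j'}-2^j)\qquad(j'<j,\ j'\notin S),\label{eq:digit}\\
\Delta(2k,s)&\approx\Delta(k,2s),\label{eq:halve}\\
\Delta(k,w)&\approx0.\label{eq:period}
\end{align}
For (\ref{eq:digit}), subtract the instances of (\ref{eq:split}) for $j$ and $j'$. For the other two, take $P_S=[0,k)$ and $2^j=k$. Subtracting the instances for $a+s$ and $a$ gives (\ref{eq:halve}). The instance $a=2k$ reads $2T_0\approx2T_0+\Delta(k,k)+\Delta(k,w-k)$, which gives (\ref{eq:period}).

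\emph{Step 3: Reducing $\mathcal C$ to plain intervals.}
Take a tile of $\mathcal C$ other than $T_0$. Use (\ref{eq:digit}) at most $\log w$ times to move its free digits to the lowest positions. Its cube becomes an interval $[0,k)$, and $T([0,k),a)\approx T_0+\Delta(k,a-k)$. Reduce each resulting $\Delta$ to one with $k=1$ by (\ref{eq:halve}). Throughout, use (\ref{eq:add}) and (\ref{eq:period}) to keep the time of the second argument in $[0,w)$. Adding the results in the same way, we find that
\begin{equation}\label{eq:reduce}
\mathcal C-eT_0-\Delta(1,s)
\end{equation}
is a sum of exchanges for some $s\in[0,w)\times\Z_g$. The number of exchanges is at most $n$ times a small quantity, and none of them depends on $h$.

We claim that $s=0$. For a $w$-element set $F$, let $\mu(F)=\sum_{x\in F}x\in\A/w\A$. This is translation invariant, and its additive extension vanishes on exchanges. Also $2\mu(T_0)=0$. Since $B_h$ can be partitioned into an even number of copies of $T_0$, every partition of $B_h$ has $\mu=0$. Hence (\ref{eq:first}) and (C2) give $\mu(\mathcal C)=0$. Applying $\mu$ to (\ref{eq:reduce}) gives $0=\mu(\Delta(1,s))=(w-1)s=-s$ in $\A/w\A$. Since $g\mid w$, we have $w\A=w\Z\times\{0\}$, and the claim follows.

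\emph{Step 4: Building the switch.}
Fix a small power of two $h$ that is large enough for all the completions above. By Step 3,
\[
\mathcal C-eT_0=\sum_l(\mathcal R_l^+-\mathcal R_l^-),
\]
where each $\mathcal R_l^\pm$ is a partition of $B_h$ into tiles. Let $\overline{\mathcal R}{}_l^+$ be obtained from $\mathcal R_l^+$ by negating every tile. It is again a partition of $B_h$, since $-B_h$ is a translate of $B_h$. With $d=d(w)$, equation (\ref{eq:first}) gives
\begin{equation}\label{eq:positive}
\mathcal G+eT_0+d\sum_l\bigl(\mathcal R_l^++\overline{\mathcal R}{}_l^+\bigr)
=\sum_j\mathcal R_j+\sum_l\bigl(\mathcal R_l^-+(d-1)\mathcal R_l^++d\,\overline{\mathcal R}{}_l^+\bigr).
\end{equation}
All coefficients on the right are nonnegative.

Form the direct sum of the following PU matrices of weight $2w$:
\begin{itemize}
\item $G(z^2)U(z)$, where $U$ is a real switch of size $n$ and length $2$;
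\item for each tile of each $\mathcal R_l^+$, the matrix of Lemma \ref{lem:supply}(a) for the double of that tile;
\item $\lceil e/d\rceil$ real switches of size $d$ and length $2w$.
\end{itemize}
Its size $n'$ is congruent to $n$ modulo $d$ and obeys the stated bound. Up to translation, its row shapes are the doubles of the sets on the left of (\ref{eq:positive}), together with an even number of surplus copies of $[0,2w)$.

By (\ref{eq:positive}), the rows other than the surplus ones can be translated and arranged in groups of $gh$ whose shapes partition $[0,2hw)\times\Z_g$. Multiply each group on the left by a Sylvester--Hadamard matrix of order $gh$. Multiply the surplus rows on the left by $(1+\ii)^{g-1}V(z^{2w})$, where $V$ is a real switch of length $h$. All these multipliers have weight $gh$, so the result is PU. Every row now has shape $[0,2hw)\times\Z_g$.
\end{IEEEproof}

\section{Proof of Theorem \ref{thm:switch}}\label{apxB}
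Here $g=2$. Let $N'$ be the odd part of $N$. We construct a PU matrix of odd size and weight $m\equiv-1\pmod{N'}$, and then border it to obtain weight $m+1$.

We use the following case of Burgess's bound \cite{Burgess}. For every $\eta>0$ and every nonprincipal Dirichlet character modulo $k$, the sum of the character over at most $Y$ consecutive integers is $O_\eta(Y^{1/2}k^{3/16+\eta})$.

\begin{lemma}\label{lem:burgess}
If $N$ is sufficiently large and $N'>1$, there is an integer $m\le N^{80.8}$ with $m\equiv-1\pmod{N'}$ that is a product of $o(\log N)$ prime powers, each congruent to $1$ modulo $4$ and at most $N^{4/5}$.
\end{lemma}
\begin{IEEEproof}
Let $X=N^{4/5}$, let $\chi_4$ be the nonprincipal character modulo $4$, and put $f(n)=\sum_{a\mid n}\chi_4(a)\ge0$. If $n$ is odd and $f(n)>0$, every prime power exactly dividing $n$ is congruent to $1$ modulo $4$. For a character $\chi$ modulo $2N'$, let
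\[
S(\chi)=\sum_{n\le X}f(n)\chi(n)=\sum_{ab\le X}(\chi\chi_4)(a)\,\chi(b).
\]
For the principal character, the primes congruent to $1$ modulo $4$ that do not divide $N$ give $S(\chi)\gg X/\log X$. For any other $\chi$, the character $\chi\chi_4$ modulo $4N'$ is also nonprincipal. Split the sum according to whether $a\le\sqrt X$, and apply Burgess's bound with $\eta=1/400$ to the sum over $b$ or over $a$, respectively. This gives
\[
S(\chi)\ll\sum_{a\le\sqrt X}(X/a)^{1/2}N^{19/100}\ll X^{3/4}N^{19/100}=XN^{-1/100}.
\]
There are at most $N$ characters. So the nonprincipal terms of $\sum_\chi\chi(-1)S(\chi)^{101}$ total $O(X^{101}N^{-1/100})$, and the sum is positive for large $N$. By orthogonality of characters, there are odd $n_1,\ldots,n_{101}\le X$ with all $f(n_j)>0$ whose product $m$ is congruent to $-1$ modulo $2N'$. Each $n_j$ has $O(\log N/\log\log N)$ distinct prime factors.
\end{IEEEproof}

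Say that a shape in a box has \emph{complexity at most $K$} if the box can be partitioned into at most $K$ cubes, each contained in or disjoint from the shape.

\begin{lemma}\label{lem:odd}
Let $m=r_1\cdots r_t$ be a nonempty product of prime powers congruent to $1$ modulo $4$. There are a power of two $R$ with $2m<R\le4^tm$ and a PU matrix $Z$ of weight $m$ and odd size at most $m^{o(1)}\max_jr_j$, such that every row and every column of $Z$ has a shape in $[0,R)\times\Z_2$ of complexity $m^{o(1)}$.
\end{lemma}
\begin{IEEEproof}
\emph{One factor.} For a prime power $r\equiv1\pmod4$, Turyn \cite{T72} gives symmetric circulant matrices $Y,Y'$ of odd order $n=(r+1)/2$ with $Y^2+Y'^2=rI$. The diagonal of $Y$ is zero, and all other entries of $Y$ and $Y'$ are $\pm1$. Let $Z=E(Y+\ii Y')E$, where $E=\diag(1,z,\ldots,z^{n-1})$. This is PU of weight $r$. Row $u$ and column $u$ have shape $[u,u+n)\times\Z_2$ with the point $(2u,0)$ removed. Choose $2r<R\le4r$. The complexity is $O(\log r)$.

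\emph{Products.} Let $m=m_1m_2$, and let $Z_1,Z_2$ be matrices for $m_1,m_2$, with sizes $n_1,n_2$ and box lengths $R_1,R_2$. Put $d=d(m)$ and $R=R_1R_2$. Note that $R\le4^tm\le m^2$.

For $j=1,2$, apply Lemma \ref{lem:sum} to $\lfloor m_j/2\rfloor$. Place the members of the corresponding Golay pairs, and one monomial, on consecutive intervals covering $[1,m_j+1)$. Apply Lemma \ref{lem:design}, padding with zero polynomials, and multiply by $z^{m_j}$. We obtain a real PU matrix $F_j$ of size $d$ and weight $m_j$. In each of its rows and columns, the nonzero entries have coefficients $\pm1$ on $O(\log m)$ disjoint intervals in $[0,R_j)$. Thus $[0,R_j)$ splits into $O(\log^2m)$ cubes, each lying in one of these intervals or missing all of them.

Choose $0<c<d$ with $cn_2\equiv n_1\pmod d$, and put $n=n_1+d(n_1+cn_2)$. Then $n$ is odd and at most $2d^2\max(n_1,n_2)$. Let $U$ be the direct sum of $Z_1$ and copies of $F_1$, and let $V$ be the direct sum of $c$ copies of $Z_2$ and copies of $F_2$, both of size $n$. There are at least $cn_2$ copies of $F_1$ and at least $n_1$ copies of $F_2$. We can therefore permute the columns of $U$ so that, in the product
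\[
Z=U(z)V(z^{R_1}),
\]
each column of $Z_1$ meets the first row of a copy of $F_2$, and each row of a copy of $Z_2$ meets the first column of a copy of $F_1$. The matrix $Z$ is PU of weight $m$.

Write each time as $t_1+R_1t_2$ with $t_1\in[0,R_1)$. A row of $Z_1$ selects only real rows of $V$ that have one common shape. The resulting row of $Z$ therefore has the product of the two shapes as its shape. A row of $F_1$ is real, and on each of the $O(\log^2m)$ cubes above it selects one fixed row of $V$, up to signs, or none. A product of two cubes is a cube in these coordinates. Hence every row of $Z$ has a shape, of complexity at most $O(\log^4m)$ times the largest complexity in $Z_1$ and $Z_2$. The same argument, with the roles of $U$ and $V$ interchanged, applies to columns.

\emph{Bounds.} For every $\eta>0$, one product step multiplies the largest size and the largest complexity by at most $c_\eta m^\eta$. A list of at least two factors can be split into two parts, each of which is a single factor or has product at most $m^{2/3}$. Indeed, split off a factor that is at least $m^{1/3}$ if there is one, and otherwise take the shortest initial product that is at least $m^{1/3}$. Along any branch of this recursion, the product steps have weights at most $m,m^{2/3},m^{4/9},\ldots$. The total loss is at most $c_\eta^{O(\log\log m)}m^{3\eta}$. Since $\eta$ is arbitrary, this is $m^{o(1)}$.
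\end{IEEEproof}

\begin{IEEEproof}[Proof of Theorem \ref{thm:switch}]
If $N'=1$, use Lemma \ref{lem:ops}(a) and (c). Otherwise, take $m$ from Lemma \ref{lem:burgess} and $Z,R$ from Lemma \ref{lem:odd}, and put
\[
G=\begin{pmatrix}Z&z^RI\\-z^{-R}I&Z^*\end{pmatrix}.
\]
This matrix is PU of weight $w=m+1$, which is even and divisible by $N'$. Its size is congruent to $2$ modulo $4$ and is at most $N^{4/5+o(1)}$.

Each upper row has shape $F\cup\{(R,0)\}$, where $F$ is a row shape of $Z$. Each lower row has the negative of such a set as its shape, with $F$ a column shape of $Z$. The negative of a cube is a cube, and $R\le4^{o(\log N)}m$. So (C1) holds with $K=N^{o(1)}$. The points of the lower rows, taken together, are the negatives of the points of the upper rows, so (C2) holds.

Theorem \ref{thm:absorb} gives a $2$-switch of length $2hw$ with $h=N^{o(1)}$, whose size is congruent to $2$ modulo $4$ and is at most $N^{4/5+o(1)}$. By Lemma \ref{lem:supply}(c), this length occurs in all even sizes at least $N^{9/10}$. Finally, multiply the length by the power of two $N/N'$, using Lemma \ref{lem:ops}(b) and (c). The new length is divisible by $N$ and is at most $N^{82}$.
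\end{IEEEproof}

\section{Proof of Theorem \ref{thm:assemble}}\label{apxC}
We first write $N$ as a sum of sizes for which binary CCCs of a common weight are known.

\begin{lemma}\label{lem:blocks}
Let $N$ be even and sufficiently large. Put $B=N/(20\log N)$ and $\Lambda=288^{\lceil\log N\rceil}$. Then $N=a_1+\cdots+a_s$, where $s\le20\log N$, each $a_j$ is even and at least $B$, and $a_{j+1}/a_j\in\{1,2,2/9\}$. Moreover, for each $j$ there is a binary CCC $C_j$ of size $a_j$ and weight $\Lambda$.
\end{lemma}
\begin{IEEEproof}
Let $x_1$ be least with $2^{x_1}\ge B$. For $1\le x\le x_1$, let $b_x=2^x9^y$, where $y\ge0$ is least with $b_x\ge B$. Then $b_x<9B$ and $b_{x+1}/b_x\in\{2,2/9\}$. For $x=1,\ldots,x_1-1$ in turn, subtract one or two copies of $b_x$ from $N$ so that the remainder is divisible by $2^{x+1}$. The total subtracted is less than $18B\log N<N$. What remains is a positive multiple of $b_{x_1}=2^{x_1}$. Listing all copies in order gives the $a_j$, and $s\le N/B$.

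Let $a_j=2^x9^y$. If $y\ge1$, take the Kronecker product of a code from Example \ref{eg:18} with a Sylvester--Hadamard matrix. This is a binary CCC of size $a_j$ and weight $2^{x-1}144^y$. Since $18\mid a_j$, real switches of lengths $2$ and $144$ exist in size $a_j$. Lemma \ref{lem:ops}(b) then raises the weight to $\Lambda$.

If $y=0$, start from a Sylvester--Hadamard matrix and use a real switch of the even length $\Lambda/a_j$. Such a switch exists in size $a_j$ by Lemma \ref{lem:supply}(b), because $d(\Lambda)=N^{o(1)}$ divides $a_j$.
\end{IEEEproof}

\begin{IEEEproof}[Proof of Theorem \ref{thm:assemble}]
Use the notation of Lemma \ref{lem:blocks}, and let $\delta_j=\Lambda/a_j$ be the length of $C_j$. Choose a power of two $D$ with $\sqrt N\le D<2\sqrt N$, and put
\[
w=144D\ell,\qquad \tau=w/N,\qquad n_{jk}=a_ja_k\tau,\qquad d=d(w/2).
\]
For large $N$ we have $d\mid D$. By Example \ref{eg:18} and Lemmas \ref{lem:ops}(c) and \ref{lem:supply}(c), real switches of length $144$ exist in all large even sizes. So $g$-switches of length $w$ exist in all even sizes at least $\max(N^{1-\varepsilon},\sqrt N)$. For even $n$, write $\langle n\rangle=[-n/2,n/2)$.

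We will construct a PU matrix $W$ of weight $gw$, with rows divided into $s$ \emph{groups} and columns divided into $s$ \emph{blocks}. The submatrix in group $j$ and block $k$, called \emph{cell} $(j,k)$, will have the form
\begin{equation}\label{eq:cell}
W_{jk}=\sum_{t\in\langle n_{jk}\rangle}\ \sum_{\sigma\in\Z_g}\pm\,\ii^\sigma z^{\delta_jt}E_{t,\sigma},
\end{equation}
where each $E_{t,\sigma}$ has one entry equal to $1$ and all others zero.

The matrix $W$ is a direct sum of PU matrices of weight $gw$ with individually delayed rows. The summands in Steps 1 and 2 are real of weight $w$, and we multiply them by $(1+\ii)^{g-1}$. Say that a row of group $j$ \emph{covers} position $t$ of cell $(j,k)$ if it has a term of degree $\delta_jt$ in block $k$. It suffices to cover each position of $\langle n_{jk}\rangle$ exactly once, and no other position.

\emph{Step 1: Correcting the cell sizes modulo $2w$.}
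Let $A_j=a_1+\cdots+a_j$, with $A_0=0$. For $1\le j,k<s$, let $\alpha\in[0,w)$ be the residue of $A_jA_k\tau/(36D)$ modulo $w$, and put $\beta=w-\alpha$. Both are multiples of $4$, since $144D\mid\tau$.

Take $36D/d$ copies of the matrix of Lemma \ref{lem:two} with $\hat P=\langle\alpha\rangle$ and $\hat Q=\langle\beta\rangle$, and substitute $z^{9D\delta_j}$ for $z$. Assign their upper and lower rows to groups $j$ and $j+1$, and their left and right columns to blocks $k$ and $k+1$. The positions covered by such a row are spaced $c$ apart, where $c=9D$ in group $j$, and $c=9D\delta_j/\delta_{j+1}\in\{9D,18D,2D\}$ in group $j+1$.

In each of the two groups, divide the $36D$ rows into \emph{bundles} of $c$ rows. The number of bundles is even and at most $18$. Delay the rows of a bundle by $u,u+1,\ldots,u+c-1$ positions. The bundle then covers $u+\langle c\alpha\rangle$ in one block and $u+\langle c\beta\rangle$ in the other. Pair up the bundles that come from the same $(j,k)$ and lie in the same group. Each group receives at most $18s$ pairs in all. Give its $l$th pair the centers $u=\pm20Dwl$, for $l=1,2,\ldots$.

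In each cell, the intervals covered so far lie in $\langle800sDw\rangle$ and have endpoints divisible by $2D$. They are separated from each other and from $0$ by at least $Dw$ uncovered positions. Their union is invariant under $t\mapsto-1-t$.

By construction, $36D\alpha\equiv A_jA_k\tau$ and $36D\beta\equiv-A_jA_k\tau\pmod{2w}$. If $j$ or $k$ is $0$ or $s$, then $A_jA_k\tau\equiv0\pmod{2w}$, since $A_s\tau=w$ and all $A_j$ are even. So the number of covered positions in any cell $(j,k)$ is congruent modulo $2w$ to
\[
(A_jA_k-A_jA_{k-1}-A_{j-1}A_k+A_{j-1}A_{k-1})\,\tau=n_{jk}.
\]

\emph{Step 2: Filling the gaps.}
Fix a cell $(j,k)$. We have $n_{jk}/w\ge N/(400\log^2N)$, which is much larger than $sD$. Scan the uncovered nonnegative positions in increasing order, and cut off $400s$ successive portions of $Dw$ positions each. These include all uncovered positions in $[0,400sDw)$.

By the spacing in Step 1, each portion consists of at most two intervals with endpoints divisible by $2D$. So it equals $DF+[0,D)$, where $|F|=w$ and $F$ is a union of at most two intervals of even length. Take $D/d$ copies of the real matrix of Lemma \ref{lem:supply}(a) for $F$, substitute $z^{D\delta_j}$ for $z$, and assign them to group $j$ and block $k$. After suitable delays, the $D$ rows of shape $F$ cover the portion. The $D$ rows of shape $-F$ cover its image under $t\mapsto-1-t$.

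\emph{Step 3: Filling the rest.}
In cell $(j,k)$, two intervals of equal length remain. By the congruence in Step 1, their total length is $m_{jk}w$ with $m_{jk}$ even. Also,
\[
m_{jk}\ge\frac{N}{400\log^2N}-1600sD\ge\max(N^{1-\varepsilon},\sqrt N).
\]
Take a $g$-switch of size $m_{jk}$ and length $w$, substitute $z^{\delta_j}$ for $z$, and delay its rows to cover these two intervals. This establishes (\ref{eq:cell}).

\emph{Step 4: Mixing.}
In each row and each column of $W$, the squared moduli of the coefficients sum to $gw$. Since $\sum_kn_{jk}=a_jw$ and $\sum_jn_{jk}=a_kw$, group $j$ has exactly $a_j$ rows and block $k$ has exactly $a_k$ columns. Put $R_k=a_k\Lambda\tau$, which equals $\delta_jn_{jk}$ for every $j$. The $N\times N$ matrix
\[
C=\diag_j\bigl(C_j(z)\bigr)\;W\;\diag_k\bigl(z^{R_k/2}C_k(z^{R_k})\bigr)
\]
is PU, because all the $C_j$ have the same weight. By (\ref{eq:cell}), each entry of its $(j,k)$ submatrix has the form
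\[
\sum_{e=0}^{\delta_j-1}\ \sum_{t=0}^{n_{jk}-1}\ \sum_{f=0}^{\delta_k-1}\ \sum_{\sigma\in\Z_g}\pm\,\ii^\sigma z^{e+\delta_jt+R_kf}.
\]
For each $\sigma$, the exponent runs exactly once through $[0,L)$, where $L=R_k\delta_k=\Lambda^2\tau$ does not depend on $j$ or $k$.

If $g=1$, then $C$ is a binary CCC. If $g=2$, every coefficient is $\pm1\pm\ii$, so $C/(1+\ii)$ is a quaternary CCC. Finally, $\Lambda\le288N^{8.2}$ and $\tau\le288N^{\kappa-1/2}$, so $L\le N^{\kappa+16}$ for large $N$.
\end{IEEEproof}

\section{Proof of Corollary \ref{cor:two}}\label{apxD}
Here $g=1$. Let $p$ be an odd prime factor of $N$, and put $r=r(p)\equiv1\pmod4$. Paley \cite{Paley} gives a matrix $S$ of order $r+1$ with zero diagonal, other entries $\pm1$, and $SS^{\mathsf T}=rI$. Row $j$ of $G=S\diag(1,z,\ldots,z^r)$ has shape $[0,r+1)\setminus\{j\}$. Thus (C1) holds with $w=r$ and $K=2$. The sum of all points is $r\cdot r(r+1)/2$, so (C2) holds as well.

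Since $r+1\equiv2\pmod4$, Theorem \ref{thm:absorb} and Lemma \ref{lem:supply}(c) give a multiple $\ell_p\le p^{O(1)}$ of $p$ that is the length of a real switch in every even size above a threshold $r^{1+o(1)}$. This threshold is at most $N^{1-\varepsilon/2}$ for large $N$. Put $\ell_2=2$. Using Lemma \ref{lem:ops}(b), multiply these lengths over the prime factors of $N$, counted with multiplicity. The product is a multiple of $N$ and is at most $N^{O(1)}$. Theorem \ref{thm:assemble} now gives the code.

For the density statement, let $\varepsilon$ be small and consider the integers $N\equiv2\pmod4$ with $x^{1-\varepsilon}\le N\le x$. If $N$ fails the hypothesis, it has a prime factor $p\equiv3\pmod4$ above $x^{1/2-2\varepsilon}$, or some prime factor above $x^{1-2\varepsilon}$. Each odd prime $p$ divides at most $x/(4p)+1$ of these integers. By Mertens' estimate for primes in arithmetic progressions, the proportion that fail is at most $\frac12\ln2+O(\varepsilon)+o(1)$. Letting $x\to\infty$ and then $\varepsilon\to0$ completes the proof. \hfill$\blacksquare$

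\begin{thebibliography}{99}
\bibitem{Golay} M.~J.~E. Golay, ``Complementary series,'' \emph{IRE Trans. Inf. Theory}, vol.~7, pp. 82--87, 1961.
\bibitem{TL} C.-C. Tseng and C.~L. Liu, ``Complementary sets of sequences,'' \emph{IEEE Trans. Inf. Theory}, vol.~18, pp. 644--652, 1972.
\bibitem{SH} N.~Suehiro and M.~Hatori, ``$N$-shift cross-orthogonal sequences,'' \emph{IEEE Trans. Inf. Theory}, vol.~34, pp. 143--146, 1988.
\bibitem{TB} S.-M. Tseng and M.~R. Bell, ``Asynchronous multicarrier DS-CDMA using mutually orthogonal complementary sets of sequences,'' \emph{IEEE Trans. Commun.}, vol.~48, pp. 53--59, 2000.
\bibitem{DJ} J.~A. Davis and J.~Jedwab, ``Peak-to-mean power control in OFDM, Golay complementary sequences, and Reed-Muller codes,'' \emph{IEEE Trans. Inf. Theory}, vol.~45, pp. 2397--2417, 1999.
\bibitem{RC} A.~Rathinakumar and A.~K. Chaturvedi, ``Complete mutually orthogonal Golay complementary sets from Reed-Muller codes,'' \emph{IEEE Trans. Inf. Theory}, vol.~54, pp. 1339--1346, 2008.
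\bibitem{WCL} S.-W. Wu, C.-Y. Chen, and Z.~Liu, ``How to construct mutually orthogonal complementary sets with non-power-of-two lengths?'' \emph{IEEE Trans. Inf. Theory}, vol.~67, pp. 3464--3472, 2021.
\bibitem{KMP} P.~Kumar, S.~Majhi, and S.~Paul, ``A direct construction of Golay complementary pairs and binary complete complementary codes of length non-power of two,'' \emph{IEEE Trans. Commun.}, vol.~71, pp. 1352--1363, 2023.
\bibitem{SLML} P.~Sarkar, C.~Li, S.~Majhi, and Z.~Liu, ``Construction of complete complementary codes over small alphabet,'' arXiv:2102.10517.
\bibitem{PK} A.~Prakash and R.~Kumar, ``Construction of new complete complementary codes using extended Boolean functions and permutations,'' arXiv:2611.04796, 2026.
\bibitem{HSH} C.~Han, N.~Suehiro, and T.~Hashimoto, ``A systematic framework for the construction of optimal complete complementary codes,'' \emph{IEEE Trans. Inf. Theory}, vol.~57, pp. 6033--6042, 2011.
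\bibitem{Das} S.~Das, S.~Majhi, S.~Budi\v{s}in, and Z.~Liu, ``A new construction framework for polyphase complete complementary codes with various lengths,'' \emph{IEEE Trans. Signal Process.}, vol.~67, pp. 2639--2648, 2019.
\bibitem{WMGX} Z.~Wang, D.~Ma, G.~Gong, and E.~Xue, ``New construction of complementary sequence (or array) sets and complete complementary codes,'' arXiv:2001.04898.
\bibitem{T70} R.~J. Turyn, ``Complex Hadamard matrices,'' in \emph{Combinatorial Structures and Their Applications}. New York: Gordon and Breach, 1970, pp. 435--437.
\bibitem{survey} R.~Egan, I.~Kotsireas, S.~London, and P.~\'O Cath\'ain, ``Recent progress in the construction of Hadamard matrices,'' arXiv:2610.27175, 2026.
\bibitem{Seberry} J.~Seberry Wallis, ``On the existence of Hadamard matrices,'' \emph{J. Combin. Theory Ser. A}, vol.~21, pp. 188--195, 1976.
\bibitem{Craigen} R.~Craigen, ``Signed groups, sequences, and the asymptotic existence of Hadamard matrices,'' \emph{J. Combin. Theory Ser. A}, vol.~71, pp. 241--254, 1995.
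\bibitem{Young} C.~Young, ``An asymptotic form of the Hadamard conjecture,'' arXiv:2612.12372, 2026.
\bibitem{Miyamoto} M.~Miyamoto, ``A construction of Hadamard matrices,'' \emph{J. Combin. Theory Ser. A}, vol.~57, pp. 86--108, 1991.
\bibitem{Wilson} R.~M. Wilson, ``The necessary conditions for $t$-designs are sufficient for something,'' \emph{Utilitas Math.}, vol.~4, pp. 207--215, 1973.
\bibitem{T74} R.~J. Turyn, ``Hadamard matrices, Baumert-Hall units, four-symbol sequences, pulse compression, and surface wave encodings,'' \emph{J. Combin. Theory Ser. A}, vol.~16, pp. 313--333, 1974.
\bibitem{T84} R.~J. Turyn, ``A special class of Williamson matrices and difference sets,'' \emph{J. Combin. Theory Ser. A}, vol.~36, pp. 111--115, 1984.
\bibitem{TH} O.~Tirkkonen and A.~Hottinen, ``Square-matrix embeddable space-time block codes for complex signal constellations,'' \emph{IEEE Trans. Inf. Theory}, vol.~48, pp. 384--395, 2002.
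\bibitem{Burgess} D.~A. Burgess, ``On character sums and $L$-series. II,'' \emph{Proc. London Math. Soc. (3)}, vol.~13, pp. 524--536, 1963.
\bibitem{T72} R.~J. Turyn, ``An infinite class of Williamson matrices,'' \emph{J. Combin. Theory Ser. A}, vol.~12, pp. 319--321, 1972.
\bibitem{Paley} R.~E.~A.~C. Paley, ``On orthogonal matrices,'' \emph{J. Math. Phys.}, vol.~12, pp. 311--320, 1933.
\end{thebibliography}
\end{document}
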